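# Simultaneous confidence bands for Yule–Walker estimators: a short proof by Skorokhod embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat\theta_1,\dots,\hat\theta_{d_n}$ be the Yule–Walker estimators computed from $n$ observations of a causal autoregression of order at most $d_n$, where $d_n\to\infty$. Jirak (2012) showed that their largest studentized error has a Gumbel limit. We give a short, self-contained proof of this theorem. Because the innovations are scalar, a one-dimensional Skorokhod embedding couples all $d_n$ estimating equations with a Gaussian vector, and a variance computation controls the error. The proof requires four moments, uniformly summable coefficients and $d_n(\log d_n)^2=o(\sqrt n)$, which is less than was originally assumed. A misprint in the centering constant is corrected.

## 1. Introduction

Let $X_1,\dots,X_n$ be observations from a causal stationary solution of

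$$X_k=\theta_1X_{k-1}+\dots+\theta_dX_{k-d}+\varepsilon_k,\qquad k\in\mathbb Z,\tag{1.1}$$

where the $\varepsilon_k$ are i.i.d. with mean zero and variance $\sigma^2>0$. Some of the coefficients may vanish. Write $\phi_h=\mathbb EX_0X_h$ and

$$\Theta=(\theta_1,\dots,\theta_d)^T,\qquad \Phi=(\phi_1,\dots,\phi_d)^T,\qquad \Gamma=(\phi_{|i-j|})_{1\le i,j\le d}.$$

Multiplying (1.1) by $X_{k-h}$, $0\le h\le d$, and taking expectations gives $\Gamma\Theta=\Phi$ and $\sigma^2=\phi_0-\Theta^T\Phi$. If $\hat\Phi$ and $\hat\Gamma$ are formed from $\hat\phi_h=n^{-1}\sum_{k=h+1}^nX_kX_{k-h}$ in place of $\phi_h$, the Yule–Walker estimators are

$$\hat\Theta=\hat\Gamma^{-1}\hat\Phi,\qquad \hat\sigma^2=\hat\phi_0-\hat\Theta^T\hat\Phi.\tag{1.2}$$

For fixed $d$, the vector $\sqrt n(\hat\Theta-\Theta)$ is asymptotically $\mathcal N(0,\sigma^2\Gamma^{-1})$; see [5]. Increasing orders were studied by Berk [2].

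Jirak [12, Theorem 2.2] allowed $d=d_n$ to grow like a power of $n$ and obtained a Gumbel limit for the largest studentized error. This yields simultaneous confidence bands and procedures for order selection. The proof passes through the least squares estimator to a martingale. For the maximum of that martingale, the reader is asked to repeat the long proof of a theorem of Xiao and Wu [18] on sample autocovariances; see [12, Lemma 5.3]. That argument uses $m$-dependent approximation, blocking, truncation and moderate deviations.

General Gaussian approximations have appeared since. Zhang, Paparoditis and Politis [19] treat autocovariances and Yule–Walker estimators of nonlinear series, building on a blocking argument with eight moments. Jirak, Peer and Wu [13] obtain sharp rates under physical dependence, with moments of growing order. High-dimensional martingales are treated by Belloni and Oliveira [1], Cattaneo, Masini and Underwood [6] and Su and Sun [17]. Quoting such a theorem would move the difficulty into its proof. For example, [1] combines a stopping argument with Lindeberg replacement, smooth approximations of maxima and indicators, and bounds on their first three derivatives.

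The purpose of this paper is to show that (1.1) permits a direct argument. Apart from boundary terms, $\sqrt n(\hat\Phi-\hat\Gamma\Theta)$ equals

$$S=n^{-1/2}\sum_{k=1}^n\varepsilon_k\mathbf X_k,\qquad \mathbf X_k=(X_{k-1},\dots,X_{k-d})^T.\tag{1.3}$$

Each summand is a *scalar* innovation times a vector known in advance. Embedding the innovations in one real Brownian motion therefore makes the whole vector $S$ a stochastic integral. Its quadratic variation is close to a deterministic matrix, and adding a small conditionally Gaussian vector makes it exactly Gaussian. No blocking, truncation, moderate deviation estimate, smoothing or term-by-term replacement is needed. We quote two textbook facts about one-dimensional Brownian motion, stated in Section 5, and use no lemma of [12].

The individual devices are known. Park and Phillips [14] embed regression errors to represent a score of fixed dimension as a continuous martingale, and Grama and Neumann [11] use Skorokhod embedding in nonparametric autoregression. Eldan, Mikulincer and Zhai [9] derive high-dimensional central limit theorems for independent sums from the quadratic variation of an embedding. Stopping a martingale and supplying the missing variance with Gaussian noise goes back to Dvoretzky [8], and the matrix version used below appears in [1]. Our contribution is the observation that these devices handle (1.3) in the entire range of dimensions considered in [12].

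## 2. Main results

For a vector $x$, let $|x|$, $\|x\|_1$ and $\|x\|_\infty$ be its Euclidean, $\ell^1$ and maximum norms. For a matrix $A$, put

$$\|A\|_\infty=\max_i\sum_j|A_{ij}|,\qquad \|A\|_F^2=\sum_{i,j}A_{ij}^2.$$

Each of these two norms bounds the moduli of the eigenvalues of $A$. We write $A\preceq A'$ if $A'-A$ is positive semidefinite, and $A\prec A'$ if it is positive definite.

The order $d=d_n$, the coefficients and the law of the innovations may all depend on $n$.

**Assumption 2.1.** The process (1.1) has a causal representation $X_k=\sum_{i\ge0}\alpha_i\varepsilon_{k-i}$, and there is a constant $K$, independent of $n$, such that

$$\sum_{i\ge0}|\alpha_i|\le K,\qquad 1+\sum_{j=1}^d|\theta_j|\le K,\qquad \mathbb E\varepsilon_0^4\le K\sigma^4.$$

Write $\Gamma^{-1}=(\gamma^*_{ij})$ and $\hat\Gamma^{-1}=(\hat\gamma^*_{ij})$, and define

$$t_i=\frac{\sqrt n(\hat\theta_i-\theta_i)}{(\hat\gamma^*_{ii}\hat\sigma^2)^{1/2}},\qquad R_{ij}=\frac{\gamma^*_{ij}}{(\gamma^*_{ii}\gamma^*_{jj})^{1/2}}.$$

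The proof shows that the $t_i$ are well defined with probability tending to one. Their values elsewhere are immaterial. The normalizing constants are

$$a_n=(2\log d)^{-1/2},\qquad b_n=(2\log d)^{1/2}-(8\log d)^{-1/2}(\log\log d+\log\pi).$$

**Theorem 2.2.** *Let Assumption 2.1 hold, and let $d\to\infty$ with $d(\log d)^2=o(\sqrt n)$.*

*(i) For each $n$, the process can be realized jointly with a vector $\xi\sim\mathcal N(0,R)$ in such a way that*

$$\max_{1\le i\le d}|t_i-\xi_i|=o_P(a_n).$$

*(ii) For every $z\in\mathbb R$,*

$$P\Big(a_n^{-1}\Big(\max_{1\le i\le d}|t_i|-b_n\Big)\le z\Big)\to\exp(-e^{-z}).$$

**Remark 2.3.** Theorem 2.2 of [12] is assertion (ii) under the following hypotheses:

- $\mathbb E|\varepsilon_0|^p<\infty$ for some $p>4$;
- $\sup_n\sum_{i\ge m}|\alpha_i|=O(m^{-\vartheta})$ for some $\vartheta>0$;
- $\sup_n\sum_j|\theta_j|<\infty$, $|\theta_n|=o(1/\log n)$ and $\inf_h\gamma^*_{hh}>0$;
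- $d\to\infty$ and $d=O(n^\delta)$, where $0<\delta<\min\{1/2,\vartheta p/2\}$ and $(1-2\vartheta)\delta<(p-4)/p$.

These imply our hypotheses. The growth condition follows from $\delta<1/2$. The tail condition bounds $\sum_{i\ge m_0}|\alpha_i|$ uniformly in $n$ for some fixed $m_0$. The first $m_0$ coefficients are uniformly bounded because $\alpha_0=1$ and $\alpha_i=\sum_{j=1}^{i\wedge d}\theta_j\alpha_{i-j}$ for $i\ge1$. Thus the original theorem is covered in full, and every $\delta<1/2$ is admissible regardless of $p$ and $\vartheta$.

**Remark 2.4.** In [12], $b_n$ is printed with $4\pi-4$ in place of $\log4\pi-\log4=\log\pi$. This misprint has to be corrected. The printed constant equals $b_n-\kappa a_n$ with $\kappa=(4\pi-4-\log\pi)/2>0$, so by (ii) it leads to the limit $\exp(-e^{\kappa-z})$.

By (ii), for $0<\beta<1$ and $z_\beta=-\log(-\log(1-\beta))$, the intervals

$$\hat\theta_i\pm(b_n+a_nz_\beta)\big(\hat\gamma^*_{ii}\hat\sigma^2/n\big)^{1/2},\qquad 1\le i\le d,$$

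have simultaneous coverage probability tending to $1-\beta$.

## 3. Proof and ramification

Dividing the process by $\sigma$ changes neither the $t_i$ nor $R$, so from now on $\sigma=1$. Put $r_n=d/\sqrt n$. The growth condition then reads

$$r_n=o(a_n^4).\tag{3.1}$$

If $Y_1,\dots,Y_d$ are centered Gaussian variables with variances at most $s^2$, the union bound gives

$$P\Big(\max_i|Y_i|>2s\sqrt{\log d}\Big)\le 2/d.\tag{3.2}$$

The theorem is assembled from three elementary lemmas, proved in Section 4, and a coupling, constructed in Section 5. Lemmas 3.1 and 3.2 and Proposition 3.4 are stated under the hypotheses of Theorem 2.2.

**Lemma 3.1.** *We have $\|\Gamma\|_\infty\le\sum_{h\in\mathbb Z}|\phi_h|\le K^2$ and $\|\Gamma^{-1}\|_\infty\le2K^2$. Consequently, the eigenvalues and the diagonal entries of $\Gamma^{-1}$ lie in $[K^{-2},2K^2]$.*

**Lemma 3.2.** *Put $\hat S=\sqrt n(\hat\Phi-\hat\Gamma\Theta)$. The matrix $\hat\Gamma$ is invertible with probability tending to one, and*

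$$\|\hat S-S\|_\infty+\|\hat\Gamma^{-1}-\Gamma^{-1}\|_\infty+|\hat\sigma^2-1|=O_P(r_n).$$

**Lemma 3.3.** *Let $\xi\sim\mathcal N(0,R)$, where $R$ is any positive definite $d\times d$ correlation matrix and $d\to\infty$. Suppose that $\|R\|_\infty\le C$ and $\max_{i\ne j}|R_{ij}|\le\rho$ for constants $C<\infty$ and $\rho<1$. Then, for every $z\in\mathbb R$,*

$$P(\|\xi\|_\infty\le a_nz+b_n)\to\exp(-e^{-z}).$$

**Proposition 3.4.** *The process can be realized jointly with a vector $W\sim\mathcal N(0,\Gamma)$ such that $\|S-W\|_\infty=o_P(a_n)$.*

*Proof of Theorem 2.2.* Take $W$ from Proposition 3.4 and put $Z=\Gamma^{-1}W\sim\mathcal N(0,\Gamma^{-1})$. By Lemma 3.1 and (3.2), both $\|W\|_\infty$ and $\|Z\|_\infty$ are $O_P(1/a_n)$. From (1.2),

$$\sqrt n(\hat\Theta-\Theta)-Z=\hat\Gamma^{-1}(\hat S-W)+(\hat\Gamma^{-1}-\Gamma^{-1})W.$$

By Lemmas 3.1 and 3.2, Proposition 3.4 and (3.1), the right side has maximum norm $o_P(a_n)+O_P(r_n/a_n)=o_P(a_n)$.

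The $\gamma^*_{ii}$ are bounded away from zero and infinity, so Lemma 3.2 also gives

$$\max_i\big|(\hat\gamma^*_{ii}\hat\sigma^2)^{-1/2}-(\gamma^*_{ii})^{-1/2}\big|=O_P(r_n).$$

Hence studentization adds an error $O_P(r_n/a_n)=o_P(a_n)$. This proves (i) with $\xi_i=Z_i/(\gamma^*_{ii})^{1/2}$.

Lemma 3.1 implies $\|R\|_\infty\le2K^4$ and $v^TRv\ge|v|^2/(2K^4)$ for all $v$. Taking $v=e_i\pm e_j$, where the $e_i$ are the coordinate vectors, we get $|R_{ij}|\le1-1/(2K^4)$ for $i\ne j$. Thus Lemma 3.3 applies to $\xi$, and (ii) follows from (i) by Slutsky's lemma. $\square$

**Remark 3.5.** The definition of $\hat\phi_h$ enters the proofs only through Lemma 4.1(ii) below. The theorem therefore survives any change of $\hat\phi_0,\dots,\hat\phi_d$ that is uniformly $O_P(d/n)$. One example is the divisor $n-h$, which changes $\hat\phi_h$ by at most $d\hat\phi_0/(n-d)$. Another is centering at the sample mean $\bar X$, which changes it by at most

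$$2\bar X^2+\frac{|\bar X|}{n}\sum_{k=1}^d\big(|X_k|+|X_{n+1-k}|\big),$$

where $\mathbb E\bar X^2\le K^2/n$.

## 4. Proofs of the auxiliary results of Section 3

We set $\theta_0=-1$ and $\theta_j=0$ for $j\notin\{0,\dots,d\}$, so that $\varepsilon_k=-\sum_j\theta_jX_{k-j}$. Define

$$G_{ij}=\frac1n\sum_{k=1}^nX_{k-i}X_{k-j},\qquad 0\le i,j\le d.$$

**Lemma 4.1.** *Under Assumption 2.1, with $d<n$:*

*(i) $\mathbb E(G_{ij}-\phi_{|i-j|})^2\le K^5/n$ for all $i,j$;*

*(ii) $D_n:=\max_{0\le i,j\le d}|G_{ij}-\hat\phi_{|i-j|}|=O_P(d/n)$.*

*Proof.* (i) For fixed integers $l,m$, the variables $\varepsilon_{k-l}\varepsilon_{k-m}$, $k\in\mathbb Z$, have variance at most $K$ and are uncorrelated. Indeed, they are independent if $l=m$. If $l\ne m$, they are centered, and in the product of two distinct ones the latest innovation occurs exactly once. An average of $n$ of them thus has standard deviation at most $(K/n)^{1/2}$. Now

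$$G_{ij}=\sum_{l,m\ge0}\alpha_l\alpha_m\,\frac1n\sum_{k=1}^n\varepsilon_{k-i-l}\,\varepsilon_{k-j-m},$$

with absolute convergence in $L^2$. By Minkowski's inequality, the standard deviation of $G_{ij}$ is at most $K^2(K/n)^{1/2}$. Its mean is $\phi_{|i-j|}$.

(ii) For $i\le j$ and $h=j-i$,

$$n(G_{ij}-\hat\phi_h)=\sum_{k=1-i}^{h}X_kX_{k-h}-\sum_{k=n-i+1}^{n}X_kX_{k-h}.$$

The Cauchy–Schwarz inequality gives

$$nD_n\le\sum_{k=1-d}^{d}X_k^2+\sum_{k=n-d+1}^{n}X_k^2,$$

and the right side has mean $3d\phi_0\le3dK^2$. $\square$

The next proof rederives a classical formula for $\Gamma^{-1}$. Its entrywise form, given in [10], serves the same purpose in [12].

*Proof of Lemma 3.1.* The first bound follows from $\phi_h=\sum_i\alpha_i\alpha_{i+|h|}$.

Let $\Gamma_{2d}$ be the covariance matrix of $(X_1,\dots,X_{2d})$. A combination $\sum_{k=1}^mc_kX_k$ with $c_m\ne0$ is $c_m\varepsilon_m$ plus an independent variable. Hence $\Gamma_{2d}$ and $\Gamma$ are positive definite.

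Introduce the $d\times d$ matrices $A_0=(\theta_{i-j})$ and $A_1=(\theta_{d+i-j})$. The invertible map $(u,v)\mapsto(u,-A_1u-A_0v)$ sends $(X_1,\dots,X_{2d})$ to $(X_1,\dots,X_d,\varepsilon_{d+1},\dots,\varepsilon_{2d})$, whose covariance matrix is $\operatorname{diag}(\Gamma,I)$. The quadratic form of $\Gamma_{2d}^{-1}$ is therefore

$$q(u,v)=u^T\Gamma^{-1}u+|A_1u+A_0v|^2,\qquad u,v\in\mathbb R^d.$$

Since $\Gamma_{2d}$ is symmetric and Toeplitz, $q$ is unchanged when all $2d$ coordinates are reversed. With $J$ the reversal matrix on $\mathbb R^d$, this gives $q(u,0)=q(0,Ju)$, that is,

$$\Gamma^{-1}=JA_0^TA_0J-A_1^TA_1.$$

All absolute row and column sums of $A_0$ and $A_1$ are at most $K$, so $\|\Gamma^{-1}\|_\infty\le2K^2$. The two norm bounds give the bounds on the eigenvalues, and hence on the diagonal entries. $\square$

*Proof of Lemma 3.2.* For $1\le i\le d$,

$$\hat S_i=-\sqrt n\sum_{j=0}^d\theta_j\hat\phi_{|i-j|},\qquad S_i=-\sqrt n\sum_{j=0}^d\theta_jG_{ij}.$$

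Thus $\|\hat S-S\|_\infty\le K\sqrt n\,D_n=O_P(r_n)$.

By Lemma 4.1,

$$\sum_{h=0}^d|\hat\phi_h-\phi_h|\le(d+1)D_n+\sum_{h=0}^d|G_{0h}-\phi_h|=O_P(r_n^2+r_n)=O_P(r_n).\tag{4.1}$$

The norm $\|\hat\Gamma-\Gamma\|_\infty$ is at most twice the left side of (4.1). So $\|\Gamma^{-1}\|_\infty\|\hat\Gamma-\Gamma\|_\infty\le1/2$ with probability tending to one. On this event the usual perturbation argument applies, as in [2, 12]: the Neumann series shows that $\hat\Gamma$ is invertible and that

$$\|\hat\Gamma^{-1}-\Gamma^{-1}\|_\infty\le2\|\Gamma^{-1}\|_\infty^2\|\hat\Gamma-\Gamma\|_\infty=O_P(r_n).\tag{4.2}$$

Finally, $1=\phi_0-\Phi^T\Gamma^{-1}\Phi$, and so

$$\hat\sigma^2-1=(\hat\phi_0-\phi_0)-(\hat\Phi-\Phi)^T\hat\Gamma^{-1}(\hat\Phi+\Phi)-\Phi^T(\hat\Gamma^{-1}-\Gamma^{-1})\Phi.$$

Each term is $O_P(r_n)$ by (4.1), (4.2), Lemma 3.1 and the inequality $|x^TAy|\le\|x\|_1\|A\|_\infty\|y\|_\infty$. $\square$

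Lemma 3.3 is an instance of the normal comparison method of Plackett [15] and Berman [3]; for absolute values see Deo [7]. We include the argument.

*Proof of Lemma 3.3.* Put $u=a_nz+b_n$, which is positive for large $n$. Then

$$u^2/2=\log d+z-\tfrac12\log(\pi\log d)+o(1),$$

and therefore

$$P(|\xi_1|>u)\sim\sqrt{2/\pi}\;u^{-1}e^{-u^2/2}\sim e^{-z}/d.$$

This proves the assertion when $R=I$.

In general, let $f_s$ be the density of $\mathcal N(0,(1-s)I+sR)$, $0\le s\le1$. Differentiating its Fourier transform gives

$$\partial_sf_s=\sum_{i<j}R_{ij}\,\partial_i\partial_jf_s.$$

Integrate this identity over $[-u,u]^d$. In the term $(i,j)$, integration in $x_i$ and $x_j$ leaves four signed values of $f_s$, at $x_i=\pm u$, $x_j=\pm u$. Drop the signs and extend the remaining integrations to $\mathbb R^{d-2}$. We obtain four values, at $(\pm u,\pm u)$, of a standard bivariate normal density with correlation $sR_{ij}$. Each is at most $(2\pi)^{-1}(1-\rho^2)^{-1/2}e^{-u^2/(1+\rho)}$. Integration in $s$ now yields

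$$\Big|P(\|\xi\|_\infty\le u)-P(|\xi_1|\le u)^d\Big|\le\frac{2e^{-u^2/(1+\rho)}}{\pi\sqrt{1-\rho^2}}\sum_{i<j}|R_{ij}|\le d^{\,1-2/(1+\rho)+o(1)}.$$

The bound tends to zero because $\rho<1$. $\square$

## 5. Gaussian approximation

It remains to construct the coupling. Let $B$ be a standard real Brownian motion with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. Besides the strong Markov property, we use the following two facts.

**(A) Skorokhod embedding** [4, Theorem 37.6]. If $\varepsilon$ has mean zero and a finite fourth moment, there is a stopping time $\tau$ for the filtration generated by $B$ such that $B_\tau$ has the law of $\varepsilon$, $\mathbb E\tau=\mathbb E\varepsilon^2$ and $\mathbb E\tau^2\le4\mathbb E\varepsilon^4$.

**(B) Exponential martingale** [16, Chapter IV, Section 3]. If $h$ is a real predictable process with $\int_0^\infty h_s^2\,ds<\infty$ almost surely, then

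$$\exp\Big(\mathrm i\int_0^th_s\,dB_s+\frac12\int_0^th_s^2\,ds\Big)$$

is a continuous local martingale. In particular, if it is bounded by a constant up to an almost surely finite stopping time, its expectation at that time is $1$.

*Proof of Proposition 3.4.* Put $\eta=a_n^2\sqrt{r_n}$. By (3.1),

$$r_n=o(\eta),\qquad \eta=o(a_n^4).\tag{5.1}$$

*Step 1: embedding.* Take the past innovations $(\varepsilon_k)_{k\le0}$, a Brownian motion $B$ and a vector $g\sim\mathcal N(0,I_d)$, all independent. Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by $(\varepsilon_k)_{k\le0}$ and $(B_s)_{s\le t}$. In particular, $g$ is independent of $\mathcal F_\infty$.

Starting from $T_0=0$, apply (A) successively to the Brownian motions $(B_{T_{k-1}+t}-B_{T_{k-1}})_{t\ge0}$. Call the resulting times $\tau_k$, and set

$$T_k=T_{k-1}+\tau_k,\qquad \varepsilon_k=B_{T_k}-B_{T_{k-1}},\qquad k\ge1.$$

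The $T_k$ are finite stopping times. The pair $(\varepsilon_k,\tau_k)$ is $\mathcal F_{T_k}$-measurable and, by the strong Markov property, independent of $\mathcal F_{T_{k-1}}$. Moreover, $\mathbb E\tau_k=1$ and $\mathbb E\tau_k^2\le4K$. Thus $(\varepsilon_k)_{k\in\mathbb Z}$ has the prescribed law, and we define $(X_k)$ from it by the causal representation.

The vector $\mathbf X_k$ is $\mathcal F_{T_{k-1}}$-measurable, so the process

$$H_t=n^{-1/2}\sum_{k=1}^n\mathbf X_k\,\mathbf 1_{(T_{k-1},T_k]}(t)$$

is predictable. Put $M_t=\int_0^tH_s\,dB_s$ and $Q_t=\int_0^tH_sH_s^T\,ds$. Then

$$M_{T_n}=S,\qquad Q_{T_n}=\frac1n\sum_{k=1}^n\tau_k\mathbf X_k\mathbf X_k^T.$$

*Step 2: the quadratic variation.* We have

$$(Q_{T_n}-\Gamma)_{ij}=(G_{ij}-\phi_{|i-j|})+\frac1n\sum_{k=1}^n(\tau_k-1)X_{k-i}X_{k-j}.$$

The summands in the last sum are martingale differences with respect to $(\mathcal F_{T_k})$, with second moments at most $4K\,\mathbb EX_0^4\le4K^6$. Together with Lemma 4.1(i), this gives

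$$\mathbb E\|Q_{T_n}-\Gamma\|_F^2=O(d^2/n)=O(r_n^2).$$

The eigenvalues of $\Gamma$ are at least $1/(2K^2)$. By Markov's inequality and (5.1), the event

$$\mathcal E=\big\{(1-\eta)\Gamma\prec Q_{T_n}\prec(1+\eta)\Gamma\big\}$$

therefore has probability $1-O(r_n^2/\eta^2)\to1$.

*Step 3: completion to a Gaussian vector.* Define the stopping time

$$\zeta=T_n\wedge\inf\big\{t\ge0:(1+\eta)\Gamma-Q_t\text{ is not positive definite}\big\}.$$

Since $Q$ is continuous and $Q_0=0$, we have $Q_t\preceq(1+\eta)\Gamma$ for $t\le\zeta$. We may thus set

$$\Delta=(1+\eta)\Gamma-Q_\zeta\succeq0,\qquad N=M_\zeta+\Delta^{1/2}g.$$

Fix $v\in\mathbb R^d$. Integrating out $g$, we find

$$\mathbb Ee^{\mathrm iv^TN}=e^{-(1+\eta)v^T\Gamma v/2}\;\mathbb E\exp\Big(\mathrm iv^TM_\zeta+\tfrac12v^TQ_\zeta v\Big)=e^{-(1+\eta)v^T\Gamma v/2}.$$

The last equality is (B) with $h=v^TH$, since up to time $\zeta$ the exponential has modulus at most $e^{(1+\eta)v^T\Gamma v/2}$. Hence $W=(1+\eta)^{-1/2}N$ has exactly the law $\mathcal N(0,\Gamma)$.

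*Step 4: the error.* The matrices $Q_t$ increase with $t$. On $\mathcal E$ we therefore have $\zeta=T_n$ and $\Delta\preceq2\eta\Gamma$, and

$$S-W=\big(\sqrt{1+\eta}-1\big)W-\Delta^{1/2}g.$$

Conditionally on $\mathcal F_\infty$, the coordinates of $\Delta^{1/2}g$ are centered Gaussian variables. On $\mathcal E\in\mathcal F_\infty$, their variances satisfy $\Delta_{ii}\le2\eta K^2$. Applying (3.2) to $W$, and conditionally to $\Delta^{1/2}g$, we obtain

$$\|S-W\|_\infty=O_P\big(\sqrt\eta/a_n\big).$$

By (5.1), this is $o_P(a_n)$. $\square$

## References

[1] Belloni, A. and Oliveira, R. I. (2018). A high dimensional central limit theorem for martingales, with applications to context tree models. arXiv:1809.02741.

[2] Berk, K. N. (1974). Consistent autoregressive spectral estimates. *Ann. Statist.* **2** 489–502.

[3] Berman, S. M. (1964). Limit theorems for the maximum term in stationary sequences. *Ann. Math. Statist.* **35** 502–516.

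[4] Billingsley, P. (1995). *Probability and Measure*, 3rd ed. Wiley, New York.

[5] Brockwell, P. J. and Davis, R. A. (1991). *Time Series: Theory and Methods*, 2nd ed. Springer, New York.

[6] Cattaneo, M. D., Masini, R. P. and Underwood, W. G. (2022). Yurinskii's coupling for martingales. arXiv:2210.00362.

[7] Deo, C. M. (1972). Some limit theorems for maxima of absolute values of Gaussian sequences. *Sankhyā Ser. A* **34** 289–292.

[8] Dvoretzky, A. (1972). Asymptotic normality for sums of dependent random variables. *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** 513–535.

[9] Eldan, R., Mikulincer, D. and Zhai, A. (2018). The CLT in high dimensions: quantitative bounds via martingale embedding. arXiv:1806.09087.

[10] Galbraith, R. F. and Galbraith, J. I. (1974). On the inverses of some patterned matrices arising in the theory of stationary time series. *J. Appl. Probab.* **11** 63–71.

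[11] Grama, I. G. and Neumann, M. H. (2006). Asymptotic equivalence of nonparametric autoregression and nonparametric regression. arXiv:math/0611257.

[12] Jirak, M. (2012). Simultaneous confidence bands for Yule–Walker estimators and order selection. *Ann. Statist.* **40** 494–528.

[13] Jirak, M., Peer, D. and Wu, W. B. (2026). Gaussian approximation for maxima under physical dependence. arXiv:2612.26982.

[14] Park, J. Y. and Phillips, P. C. B. (2001). Nonlinear regressions with integrated time series. *Econometrica* **69** 117–161.

[15] Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. *Biometrika* **41** 351–360.

[16] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[17] Su, Z.-Y. and Sun, X. (2026). Optimal high-dimensional martingale CLTs over rectangles. arXiv:2611.27929.

[18] Xiao, H. and Wu, W. B. (2011). Asymptotic inference of autocovariances of stationary processes. arXiv:1105.3423.

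[19] Zhang, Y., Paparoditis, E. and Politis, D. N. (2021). Simultaneous statistical inference for second order parameters of time series under weak conditions. arXiv:2110.14067.
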